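\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathscr C}
\newcommand{\M}{\mathscr M}
\newcommand{\A}{\mathscr A}
\newcommand{\Z}{\mathscr Z}
\renewcommand{\O}{\mathscr O}
\newcommand{\m}{\mathfrak m}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf 1}
\newcommand{\Coh}{{\rm Coh}}
\newcommand{\Rep}{{\rm Rep}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\soc}{{\rm soc}\,}

\begin{document}

\title[Blocks and projective resolutions]{Blocks and projective resolutions in finite group scheme-theoretical categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

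\begin{abstract}
Gelaki and Sanmarco split each indecomposable exact module category over a finite group scheme-theoretical category $\C(G,\omega,H,\psi)$ into summands indexed by double cosets, and found its simple objects and their projective covers. For arbitrary $G$ and $\omega$, we refine this splitting to the decomposition into blocks, and we compute the socle of every indecomposable projective. We then pass from projective covers to projective resolutions. We prove the Etingof--Ostrik finite generation conjecture for all $\omega,H,\psi$ when $G$ is normal in a smooth group, for instance a Frobenius kernel. For general $G$ we reduce it to the case of untwisted Drinfeld doubles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines the blocks of exact module categories over finite group scheme-theoretical categories, and studies projective resolutions in them. The ground field $k$ is algebraically closed of characteristic $p\ge0$.

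Let $G$ be a finite group scheme, $\omega\in Z^3(G,\mathbb G_m)$, and $(H,\psi)$ a closed subgroup scheme with a $2$-cochain satisfying $d\psi=\omega|_H$. Extending Ostrik's work on finite groups \cite{O}, Gelaki \cite{G} attached to these data a finite tensor category $\C=\C(G,\omega,H,\psi)$. Each indecomposable exact $\C$-module category $\M$ comes from a second such pair $(K,\eta)$. Gelaki and Sanmarco described $\M$ in \cite{GS1} for $\omega=1$. Their sequel \cite{GS2} allows any $\omega$ and revises the construction of the projective covers.

\begin{theorem}[\cite{GS1,GS2}]\label{known}
The category $\M$ is a direct sum of subcategories $\overline{\M_Z}$, one for each double coset $Z=HgK$, $g\in G(k)$. The simple objects $S(Z,V)$ of $\overline{\M_Z}$ are indexed by the simple $V\in\Rep(L^g,\xi_g)$, where $L^g=H\cap gKg^{-1}$ and $\xi_g$ is a $2$-cocycle on $L^g$. The projective cover $P(Z,V)$ of $S(Z,V)$ is a free sheaf of rank $\dim P(V)$ on the components of $G$ that meet $Z$. Here $P(V)$ is the projective cover of $V$. \qed
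\end{theorem}

As noted in \cite{GS2}, the summands $\overline{\M_Z}$ can be decomposable. Nor are their blocks those of $\Rep(L^g,\xi_g)$; see Example \ref{exblocks}. Our first result finds them. Let $I\subset\O(G)$ be the ideal of $Z$, and put
$$R^g:=\bigoplus_{n\ge0}I^n/\m_gI^n,\qquad N^g:={\rm Ker}\big(L^g\to GL(I/\m_gI)\big).$$
So $N^g$ is the part of the stabilizer that acts trivially on the conormal space of $Z$. For a finite group scheme $\Gamma$, let $\delta_\Gamma$ be its modular character, normalized as in \S\ref{sec:modular}.

After the preliminaries of \S\ref{sec:prelim}, we treat twisted equivariant sheaves on an arbitrary finite scheme in \S\ref{sec:blocks}. In \S\ref{sec:module} we deduce the main theorem.

\begin{theorem}\label{main}
Let $G,\omega,H,\psi,K,\eta$ be arbitrary, and choose a representative $g$ of each double coset $Z$.
\begin{enumerate}
\item The blocks of $\M$ are in bijection with the pairs $(Z,\mathfrak o)$, where $\mathfrak o$ is an $L^g(k)$-orbit of blocks of the twisted group algebra $k^{\xi_g}N^g$. The object $S(Z,V)$ lies in the block $(Z,\mathfrak o)$ if and only if the sum of the block idempotents in $\mathfrak o$ acts on $V$ as the identity.
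\item The Cartan invariants of $\overline{\M_Z}$ are
$$[P(Z,V):S(Z,W)]=[R^g\ot P(V):W].$$
\item The socle of $P(Z,V)$ is $S(Z,\nu_g\ot V)$, where $\nu_g$ is the character $\delta_G\,\delta_H^{-1}\,\delta_{gKg^{-1}}^{-1}$ of $L^g$.
\end{enumerate}
\end{theorem}

For connected $G$, part (1) identifies the blocks of $\C$ with those of the largest normal subgroup scheme of $G$ contained in $H$. It identifies the blocks of the center $\Z(G,\omega)$ of $\Coh(G,\omega)$ with the characters of the center of $G$.

Part (1) extends a result of Brown and Gordon \cite{BG} on skew group rings of abelian $p'$-groups over local algebras. Part (2) comes from the filtration by powers of $I$, which is already studied in \cite{GS2}; we include it because (1) rests on it. For the unit object of $\C$, part (3) is the unimodularity criterion $\delta_G|_H=\delta_H^2$ of \cite{GS2}, and our proof follows their use of the annihilator of $I$.

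The remaining sections concern resolutions. A finite tensor category has \emph{finitely generated cohomology} if $\Ext^*(\one,\one)$ is a finitely generated algebra and every $\Ext^*(\one,X)$ is a finitely generated module over it. Etingof and Ostrik \cite[Conjecture 2.18]{EO} conjectured that this always holds. For $\Rep(G)$ it is the Friedlander--Suslin theorem \cite{FS}. Friedlander and Negron \cite{FN} proved it for $\Z(G,1)$ when $G$ is a Frobenius kernel, using the degree two classes of a smooth deformation of $G$. An associator obstructs the construction of these classes. In \S\ref{sec:res} we show that the obstruction disappears for suitable $p$-power polynomials in them.

\begin{theorem}\label{fg}
Suppose that $G$ embeds in a smooth affine algebraic group $\mathbb G$ so that $H$ acts trivially on the tangent space of $\mathbb G/G$ at the base point. Let $\omega,\psi,K,\eta$ be arbitrary.
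\begin{enumerate}
\item A finitely generated commutative graded algebra $\mathsf S$ acts centrally on $D^b(\M)$, and $\Ext^*_\M(M,M')$ is a finitely generated $\mathsf S$-module for all $M,M'\in\M$.
\item The category $\C(G,\omega,H,\psi)$ has finitely generated cohomology. If $G$ is normal in $\mathbb G$, so does $\Z(G,\omega)$.
\end{enumerate}
\end{theorem}

The hypothesis holds for every $H$ when $G$ is normal in $\mathbb G$. This covers all Frobenius kernels, all commutative $G$ (take $\mathbb G$ to be the unit group of $kG$), and their products with finite groups.

Finally, in \S\ref{sec:untwist} we remove the associator, with no hypothesis on $G$.

\begin{theorem}\label{untwist}
For each pair $(G,\omega)$ there is a finite group scheme $G'$ with the following property. For every $\M$ as above and every $M\in\M$, some exact functor $\Z(G',1)\to\M$ has an exact right adjoint and sends $\one$ to $M$. Hence, if $\Z(G',1)$ has finitely generated cohomology, then so does every $\C(G,\omega,H,\psi)$.
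\end{theorem}

The main theorem of Negron's paper \cite{N} states that $\Z(G',1)$ has finitely generated cohomology for every finite group scheme $G'$. Granting it, Theorem \ref{untwist} gives the Etingof--Ostrik conjecture for \emph{all} finite group scheme-theoretical categories. We state this consequence conditionally. The argument in the arXiv version of \cite{N} uses a formality lemma to which Example \ref{nonformal} is a counterexample. We know no counterexample to Negron's theorem, but we do not supply another proof of it. Theorems \ref{main}, \ref{fg} and \ref{untwist} are independent of \cite{N}.

\section{Preliminaries}\label{sec:prelim}

General references are \cite{EGNO} for tensor categories and \cite{J,W} for group schemes. For a finite group scheme $F$ we put $kF:=\O(F)^*$. A point $a\in F(k')$ over a commutative algebra $k'$ gives a grouplike element $u_a\in kF\ot k'$. We define linear maps on $kF$, and verify identities between them, on these elements. This is legitimate because $a$ may be the universal point.

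\subsection{Twisted equivariant sheaves}\label{sec:twisted}
Let $F$ act from the right on a finite scheme $X$, and write ${}^ar(x):=r(xa)$ for $r\in\O(X)$. Let $\Phi\in\O(X\times F\times F)^\times$ be a normalized $2$-cocycle, so that
$$\Phi(a,b)\Phi(ab,c)={}^a\Phi(b,c)\,\Phi(a,bc).$$
The crossed product $A$ is the space $\O(X)\ot kF$ with multiplication
\begin{equation}\label{crossed}
(ru_a)(r'u_b)=r\,{}^ar'\,\Phi(a,b)\,u_{ab}.
\end{equation}
Let $\A=\Coh^{(F,\Phi)}(X)$ be the category of finite dimensional $A$-modules. This is the category of twisted equivariant sheaves of \cite[\S2]{GS2}, up to inverting $\Phi$. We omit $\Phi$ when it is trivial. If $X$ is a point, we write $k^\Phi F$ for $A$ and $\Rep(F,\Phi)$ for $\A$.

Tensor product over $\O(X)$ multiplies cocycles, and $\Hom_{\O(X)}$ divides them. Since $A$ is free over $\O(X)$, projective objects of $\A$ are locally free sheaves.

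\subsection{Orbits and stabilizers}\label{sec:orbits}
Fix $x\in X(k)$, with stabilizer $L$ and orbit $Z\cong L\backslash F$. Let $I$ be the ideal of $Z$, and let $\xi$ be the restriction of $\Phi$ to $\{x\}\times L\times L$. Let $\A_Z\subset\overline{\A_Z}\subset\A$ consist of the objects killed by $I$ and by a power of $I$, respectively.

The scheme $X$ is a disjoint union of $F$-stable nilpotent thickenings of its orbits. Hence $\A=\bigoplus_Z\overline{\A_Z}$, and the simple objects of $\overline{\A_Z}$ lie in $\A_Z$. We need the descent theorem of \cite{GS1,GS2} in the following form.

\begin{lemma}\label{descent}
The fiber functor $M\mapsto M(x):=M/\m_xM$ is an equivalence $\A_Z\to\Rep(L,\xi)$. It is compatible with tensoring by objects of $\Coh^F(Z)$.
\end{lemma}

\begin{proof}
For $\Phi=1$ this is the usual monoidal equivalence $\Coh^F(L\backslash F)\cong\Rep(L)$. In general, $E:=A/IA$ is a twisted sheaf that is free of positive rank on $Z$. The functor $\Hom_{\O(Z)}(E,-)$ identifies $\A_Z$ with the modules over the algebra ${\rm End}_{\O(Z)}(E)$ in $\Coh^F(Z)$. Likewise $\Hom_k(E(x),-)$ identifies $\Rep(L,\xi)$ with the modules over ${\rm End}_k(E(x))$ in $\Rep(L)$. These identifications commute with taking fibers, so the untwisted case gives the equivalence. Fibers always commute with tensor products.
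\end{proof}

For a simple $V\in\Rep(L,\xi)$, let $S(Z,V)\in\A_Z$ be the object with fiber $V$, and let $P(Z,V)$ be its projective cover in $\A$.

\subsection{Module categories and centers}\label{sec:dictionary}
By \cite[\S\S1--2]{GS2} (and \cite[\S5]{GS1} for $\omega=1$), the $\C$-module category attached to $(K,\eta)$ is, as an abelian category,
\begin{equation}\label{model}
\M=\Coh^{(H\times K,\Phi)}(G),\qquad x\cdot(a,b)=a^{-1}xb.
\end{equation}
The cocycle $\Phi$ is built from $\omega,\psi,\eta$; its formula will not be needed. The stabilizer of $g$ is $L^g$, embedded by $\ell\mapsto(\ell,g^{-1}\ell g)$, and $\xi_g$ denotes the cocycle $\xi$ of \S\ref{sec:orbits}. The case $(K,\eta)=(H,\psi)$ is $\C$ itself, whose unit is a twisted line bundle on the orbit $H$.

Similarly, $\Z(G,\omega)=\Coh^{(G,\Phi)}(G)$ for the conjugation action. Indeed, a half-braiding on a sheaf is determined by its value on $\O(G)$, which lifts conjugation to the sheaf. The hexagon axiom says that this lift is multiplicative up to the transgression $\Phi$ of $\omega$. Here $\Phi$ is trivial over $1\in G$, and the unit is the skyscraper sheaf at $1$.

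\section{Blocks of twisted equivariant sheaves}\label{sec:blocks}

We keep the notation of \S\S\ref{sec:twisted}--\ref{sec:orbits}. Let $R_n:=I^n/\m_xI^n$ be the fiber of $I^n/I^{n+1}\in\Coh^F(Z)$. It is an ordinary representation of $L$, and a quotient of $R_1^{\ot n}$.

\subsection{Composition factors of projectives}

\begin{proposition}\label{layers}
Let $P=P(Z,V)$. The object $I^nP/I^{n+1}P\in\A_Z$ has fiber $R_n\ot P(V)$. Consequently,
$$[P:S(Z,W)]=\sum_{n\ge0}[R_n\ot P(V):W].$$
\end{proposition}

\begin{proof}
The functor $M\mapsto M/IM$ is left adjoint to the exact inclusion $\A_Z\subset\A$. So $P/IP$ is projective in $\A_Z$, with top $S(Z,V)$, and its fiber is $P(V)$ by Lemma \ref{descent}. As $P$ is flat over $\O(X)$, multiplication is an isomorphism
$$I^n/I^{n+1}\ot_{\O(Z)}P/IP\longrightarrow I^nP/I^{n+1}P.$$
It is equivariant. Take fibers, and note that $I^nP=0$ for large $n$.
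\end{proof}

\subsection{Central idempotents}
Let $f$ be a central idempotent of $k^\xi L$. It splits $\Rep(L,\xi)$ into two summands. Given $E\in\Rep(L)$, call $f$ \emph{$E$-stable} if $E\ot-$ preserves both summands. The class of such $E$ is closed under subquotients, extensions and tensor products.

\begin{lemma}\label{idem}
Let $N\subset L$ be a closed normal subgroup scheme.
\begin{enumerate}
\item A central idempotent $f\in k^\xi L$ lies in $k^\xi N$ if and only if it is $E$-stable for all $E\in\Rep(L/N)$.
\item The central idempotents of $k^\xi L$ that lie in $k^\xi N$ are exactly the $L(k)$-invariant central idempotents of $k^\xi N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Being $E$-stable means that $f$ acts as $1\ot f$ on $E\ot V$ for all $V\in\Rep(L,\xi)$. As a vector space $k^\xi L$ is $kL$, and it acts on $E\ot V$ through the coproduct $\Delta$ of $kL$. The regular modules are faithful, so stability for all $E\in\Rep(L/N)$ is equivalent to
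$$(\pi\ot{\rm id})\Delta(f)=1\ot f,$$
where $\pi:kL\to k(L/N)$ is the projection. View $f$ as a functional on $\O(L)$. The equation says that $f(\alpha\beta)=\alpha(1)f(\beta)$ for all $\alpha\in\O(L/N)$ and $\beta\in\O(L)$. That is, $f$ kills the ideal generated by the augmentation ideal of $\O(L/N)$. This is the ideal of $N$, so the condition is $f\in k^\xi N$.

(2) Since $N$ is normal, conjugation by $u_a$, $a\in L(k')$, is an automorphism of $k^\xi N\ot k'$. Let $f$ be a central idempotent of $k^\xi N$, and let $a$ be the universal point of $L^\circ$, so that $k'=\O(L^\circ)$ is local Artinian. Then $f$ and $u_afu_a^{-1}$ are central idempotents of $k^\xi N\ot k'$ that agree modulo a nilpotent ideal. Hence they are equal. As $L=L^\circ\rtimes L(k)$, it follows that $f$ is central in $k^\xi L$ precisely when it is $L(k)$-invariant.
\end{proof}

\subsection{The block decomposition}

\begin{theorem}\label{blocks}
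Let $N_1:={\rm Ker}(L\to GL(R_1))$. Let $N\subset N_1$ be a closed normal subgroup scheme of $L$ with $N_1/N$ unipotent, for example $N=N_1$. Then the blocks of $\overline{\A_Z}$ correspond bijectively to the $L(k)$-orbits $\mathfrak o$ of block idempotents of $k^\xi N$. The block attached to $\mathfrak o$ contains exactly those $S(Z,V)$ for which $\sum_{e\in\mathfrak o}e$ is the identity on $V$.
\end{theorem}

\begin{proof}
A splitting of $\overline{\A_Z}$ into two summands is the same as a partition of its simple objects into two sets, each containing all composition factors of the projective covers of its members.

We apply Proposition \ref{layers}. The condition on the layers with $n=0$ says that the partition comes from a central idempotent $f$ of $k^\xi L$. The condition for $n=1$ then forces $f$ to be $R_1$-stable, because $R_1\ot V$ is a quotient of $R_1\ot P(V)$. Conversely, an $R_1$-stable $f$ is $R_n$-stable for all $n$, and so satisfies the condition on all layers. Thus the direct summands of $\overline{\A_Z}$ correspond to the $R_1$-stable central idempotents of $k^\xi L$.

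The representation $R_1$ of $L/N_1$ is faithful. So $\O(L/N_1)$ is generated by its matrix coefficients and the inverse of their determinant. In a finite dimensional algebra the inverse of a unit is a polynomial in that unit. Hence the regular representation of $L/N_1$ is a quotient of a sum of tensor powers of $R_1$. Moreover, $L/N$ and $L/N_1$ have the same simple modules, since the fixed vectors of the normal unipotent subgroup $N_1/N$ in a simple module form a nonzero submodule.

Therefore $f$ is $R_1$-stable if and only if it is $E$-stable for all $E\in\Rep(L/N)$. By Lemma \ref{idem}, such $f$ are the $L(k)$-invariant central idempotents of $k^\xi N$. The minimal nonzero ones are the orbit sums of block idempotents.
\end{proof}

\section{Blocks of module categories over $\C(G,\omega,H,\psi)$}\label{sec:module}

\subsection{Modular characters}\label{sec:modular}
A finite group scheme $\Gamma$ is Gorenstein, so $\soc\O(\Gamma^\circ)$ is a line. We let $\delta_\Gamma\in\Rep(\Gamma)$ be this line with the conjugation action. For $\xi=1$ the next lemma is classical (see \cite[I.8]{J}); we prove it to fix the normalization.

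\begin{lemma}\label{socL}
For a finite group scheme $L$ and a simple $V\in\Rep(L,\xi)$, we have $\soc P(V)\cong\delta_L^{-1}\ot V$.
\end{lemma}

\begin{proof}
The dual $kL=\O(L)^*$ is an $L\times L$-equivariant sheaf on $L$, with fiber $\delta_L^{-1}$ at $1$. By Lemma \ref{descent},
$$kL\cong\O(L)\ot(\delta_L^{-1}\boxtimes k)$$
as $L\times L$-modules. Apply, through the second factor, a primitive idempotent of $kL$ with counit $1$. This cuts out of $kL$ the projective cover $P_0$ of the trivial module, and out of $\O(L)$ its injective hull. So $P_0$ is the injective hull of $\delta_L^{-1}$.

For $W\in\Rep(L,\xi)$, the ordinary representation $Q=W^*\ot P(V)$ is projective, since $\Hom_L(Q,-)=\Hom(P(V),W\ot-)$ is exact. Both $\dim\Hom_L(\delta_L^{-1},Q)$ and $\dim\Hom_L(Q,k)$ equal the multiplicity of $P_0$ as a summand of $Q$. Thus
$$\dim\Hom(\delta_L^{-1}\ot W,P(V))=\dim\Hom(P(V),W).$$
Letting $W$ run over the simple objects proves the claim.
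\end{proof}

\subsection{Proof of Theorem \ref{main}}
Parts (1) and (2) are Theorem \ref{blocks} and Proposition \ref{layers} for the category \eqref{model}.

For (3), put $F=H\times K$, $L=L^g$ and $P=P(Z,V)$. For a flat local map $B\to B'$ of local Artinian $k$-algebras with residue field $k$, there is a natural isomorphism
$$\soc B'\cong\soc B\ot\soc(B'/\m_BB').$$
The orbit map $F\to Z$ is flat with fiber $L$, and it is $L$-equivariant when $L$ acts on $F$ by conjugation. So $Z$ is Gorenstein, and $\soc\O_{Z,g}\cong\delta_F\delta_L^{-1}$ as an $L$-module. Right translation by $g$ shows that $\soc\O_{G,g}\cong\delta_G|_L$.

Since $G$ and $Z$ are Gorenstein, ${\rm Ann}(I)=\Hom_{\O(G)}(\O(Z),\O(G))$ is an equivariant line bundle on $Z$. Let $\lambda$ be its fiber at $g$. Its socle at $g$ is $\lambda\ot\soc\O_{Z,g}$, and it is also $\soc\O_{G,g}$. Hence $\lambda=\delta_G\delta_F^{-1}\delta_L$.

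Every simple subobject of $P$ is killed by $I$. As $P$ is locally free, its largest subobject killed by $I$ is ${\rm Ann}(I)\ot_{\O(Z)}P/IP$, which has fiber $\lambda\ot P(V)$. By Lemma \ref{socL}, the socle of this fiber is
$$\lambda\delta_L^{-1}\ot V=\delta_G\delta_F^{-1}\ot V=\nu_g\ot V.\qquad\qed$$

\begin{example}
Let $G$ have height one, and let $\mathfrak g,\mathfrak h,\mathfrak k$ be the Lie algebras of $G,H,K$. Order a basis of $\mathfrak g$ as follows: first a basis of a complement to $\mathfrak h\cap\mathfrak k$ in $\mathfrak h$, then one of a complement to $\mathfrak h+\mathfrak k$ in $\mathfrak g$, then one of $\mathfrak k$. In the dual PBW coordinates, the ideal of $HK$ is generated by the middle group of variables. So the module $R^g$ of Theorem \ref{main}, for $g=1$, is the symmetric algebra of $(\mathfrak g/(\mathfrak h+\mathfrak k))^*$ modulo the $p$-th powers of linear forms. The group $N^g$ has Lie algebra
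$$\{y\in\mathfrak h\cap\mathfrak k\mid[y,\mathfrak g]\subset\mathfrak h+\mathfrak k\}.$$
\end{example}

\subsection{The connected case and the center}

\begin{corollary}\label{core}
Let $\omega$ and $\psi$ be arbitrary.
\begin{enumerate}
\item Let $H_0$ be the kernel of the action of $H$ on the component of the base point in $G/H$. The blocks of $\overline{\C_H}$ correspond to the $H(k)$-orbits of blocks of $kH_0$.
\item If $G$ is connected, the blocks of $\C$ correspond to those of $kH_0$, and $H_0$ is the largest normal subgroup scheme of $G$ contained in $H$.
\item The blocks of $\Z(G,\omega)$ supported on $G^\circ$ correspond to the $G(k)$-orbits of blocks of the centralizer $C_G(G^\circ)$. If $G$ is connected, two simple $G$-modules lie in the same block of $\Z(G,\omega)$ if and only if the center of $G$ acts on them by the same character, and every character occurs.
\end{enumerate}
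\end{corollary}

\begin{proof}
(1) Here $L=H$. The fiber of $\one$ is a one dimensional object of $\Rep(H,\xi_1)$, so $\xi_1$ is a coboundary. By flatness of $G\to G/H$, the module $R_1$ is the cotangent space of $G/H$ at the base point. The group $N_1/H_0$ acts faithfully on the local ring at that point, and trivially on its associated graded ring. So it is unipotent, and Theorem \ref{blocks} applies with $N=H_0$.

(2) Now $\C=\overline{\C_H}$, $H(k)=1$, and $H_0$ is the kernel of the action of $G$ on $G/H$.

(3) Argue as in (1), using the conjugation action on $G$ and its fixed point $1$. For the last claim, recall that the blocks of a finite commutative group scheme are indexed by its characters.
\end{proof}

\begin{example}\label{exblocks}
For connected $G$, the orbit decomposition of $\Z(G,\omega)$ has a single summand. If $G$ is the $r$-th Frobenius kernel of $GL_n$, its center is $\mu_{p^r}$, so this summand has $p^r$ blocks. If $p$ is odd and $G$ is the first Frobenius kernel of $SL_2$, then $\Z(G,\omega)$ has one block, although $\Rep(G)$ has $(p+1)/2$.
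\end{example}

\section{Projective resolutions}\label{sec:res}

In characteristic zero all our categories are semisimple, so from now on $p>0$. We use two finiteness theorems.

\begin{theorem}[\cite{FS,TvdK}]\label{FS}
Let $F$ be a finite group scheme. Then $H^{\rm ev}(F,k)$ is a finitely generated algebra. If $B$ is a finitely generated commutative algebra, and $E$ is a finitely generated $B$-module with a $B$-linear action of $F$, then $H^*(F,E)$ is finitely generated over $H^{\rm ev}(F,k)\ot B$. \qed
\end{theorem}

Let $Q$ be a commutative Noetherian ring with a regular sequence $f_1,\dots,f_n$. Lift a free resolution over $Q/(f)$ to a sequence of maps $\tilde d$ of free $Q$-modules, and write $\tilde d^2=\sum f_i\tilde\chi_i$. The $\tilde\chi_i$ induce commuting operators of degree two on $\Ext$, the \emph{cohomology operators}.

\begin{theorem}[\cite{Gu}; see also \cite{AS}]\label{Gul}
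If $Q$ has finite global dimension, then $\Ext^*_{Q/(f)}(M,M')$ is finitely generated over the ring of cohomology operators, for all finitely generated $Q/(f)$-modules $M,M'$. \qed
\end{theorem}

\subsection{A transgression lemma}
Let $C^*(A)$ be the Hochschild cochain algebra of an algebra $A$. For cochains $y,z$, let $y\circ_iz$ be the result of inserting $z$ into the $i$-th argument of $y$.

By \cite{GJ,GV}, the bar construction ${\rm B}$ of the dg algebra $C^*(A)$ is a dg bialgebra, whose product is defined by the brace operations. In particular, the projection ${\rm B}\to C^*(A)$ sends a product $[y_1]\cdots[y_m]$ to a signed sum of cochains formed by iterated insertions, each of which uses every $y_j$ once.

Recall also that a twisting cochain from a coaugmented dg coalgebra $T$ to a dg algebra is a degree one map $\tau$ with $\tau(1)=0$ and $d\tau+\tau d+\tau*\tau=0$. It amounts to a dg algebra map $\langle w\rangle\mapsto\tau(w)$ out of the cobar construction $\Omega T$. Up to sign, the projection ${\rm B}\to C^*(A)$ is a twisting cochain.

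The next lemma is a form of Kudo's transgression theorem \cite{Ku} for Hochschild cochains. Compare F.~Cohen's treatment of double loop spaces \cite{Co}.

\begin{lemma}\label{kudo}
Let $\O\subset A$ be a subalgebra. Let $D\subset C^{\ge1}(A)$ be a graded subspace, closed under insertions, whose elements vanish when all arguments lie in $\O$. Let $y\in C^2(A)$ satisfy $y(\O\ot\O)\subset\O$ and $dy\in D$. Then for each power $q$ of $p$ there is $y_q\in C^{2q}(A)$ with
$$dy_q\in D\qquad\text{and}\qquad y_q|_\O=(y|_\O)^q.$$
\end{lemma}

\begin{proof}
Let $T$ be the free algebra on primitive generators $s,t$ of degrees $1,2$, with $ds=t$. It is a dg bialgebra. Word length gives a second grading on $T$ and $\Omega T$, which we call weight. In each positive weight, $T$ is a tensor power of an acyclic complex. Filtering by the number of cobar factors shows that $\Omega T$ is also acyclic in positive weights.

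The element $t^q$ is a primitive cocycle, so $\langle t^q\rangle$ is a cocycle of $\Omega T$. Thus $\langle t^q\rangle=dw$ for some $w$ of weight $q$ and degree $2q$. The only monomial of this weight and degree without the letter $t$ is $\langle s\rangle^q$. Therefore
\begin{equation}\label{w}
w=\mu\langle s\rangle^q+(\text{monomials involving }t),\qquad\mu\in k.
\end{equation}

We claim that $\mu\ne0$. Let $U$ be the algebra of upper triangular $2\times2$ matrices, graded modulo $2$ with $e_{12}$ odd, and with differential $[e_{12},-]$. On the quotient dg bialgebra $\Lambda(s)\ot k[t]$ of $T$, define a map to $U$ by
$$\tau(1)=0,\quad\tau(s)=e_{11},\quad\tau(t^m)=e_{12},\quad\tau(st^m)=0\qquad(m\ge1).$$
The twisting equation reads $-e_{12}+e_{12}=0$ on $s$, and $e_{12}-[e_{11},e_{12}]=0$ on $st^m$. On $t^m$ it holds because $e_{12}^2=0$. We obtain a map $\Omega T\to U$ of differential algebras that preserves parity. A monomial of even degree involving $t$ goes to an even element of the ideal $ke_{12}$, hence to $0$. So $w\mapsto\mu e_{11}$, while $dw\mapsto e_{12}\ne0$. This proves the claim.

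Now $s\mapsto[y]$ defines a map of dg bialgebras $T\to{\rm B}$, and thus a dg algebra map $\phi:\Omega T\to C^*(A)$. The cochain $d\phi(w)=\phi\langle t^q\rangle$ is a sum of iterated insertions of copies of $dy$, so it lies in $D$. Any iterated insertion of copies of $y$ and $dy$ that involves $dy$ vanishes on $\O$, because an innermost copy of $dy$ receives only arguments from $\O$. By \eqref{w}, $\phi(w)|_\O=\pm\mu(y|_\O)^q$. Take $y_q=\pm\mu^{-1}\phi(w)$.
\end{proof}

\subsection{Lifting deformation classes}
We return to the crossed product $A$ of \S\ref{sec:twisted}, and put $\O=\O(X)$. Let $\tilde\O$ be a flat commutative deformation of $\O$ over $k[\epsilon]$, $\epsilon^2=0$. Choose a linear section $\O\to\tilde\O$ preserving $1$. The product of $\tilde\O$ then takes the form $rr'+\epsilon\chi(r,r')$, with $\chi$ a Hochschild $2$-cocycle of $\O$.

The final step of the next proof is the chain condition argument used by Golod \cite{Go} and Evens \cite{Ev} for central extensions of finite groups.

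\begin{proposition}\label{lift}
Suppose that the action of $F$ on $\O$ lifts to a $k[\epsilon]$-linear action on the algebra $\tilde\O$. Then for some power $q$ of $p$ there is a cocycle $\zeta\in C^{2q}(A)$ with $\zeta|_\O=\chi^q$.
\end{proposition}

\begin{proof}
Let $C^*(F,\O)$ be the normalized cochain algebra of $F$ with coefficients in $\O$. Define $\iota:C^*(F,\O)\to C^*(A)$ by
$$\iota(c)(r_1u_{a_1},\dots,r_nu_{a_n})=c(a_1,\dots,a_n)\,r_1u_{a_1}\cdots r_nu_{a_n}.$$
Since $u_ar={}^ar\,u_a$ and $\O$ is commutative, $\iota$ is a map of dg algebras. It is injective because the $u_a$ are invertible. If $c'$ has degree $m\ge1$, then $\iota(c)\circ_i\iota(c')$ is the image under $\iota$ of the normalized cochain
$$c(a_1,\dots,a_i\cdots a_{i+m-1},\dots)\cdot{}^{a_1\cdots a_{i-1}}c'(a_i,\dots,a_{i+m-1}).$$
So $D:=\iota(C^{\ge1}(F,\O))$ is closed under insertions. By normalization, its elements vanish on $\O$.

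Use the section to lift $\Phi$ to a normalized invertible cochain $\tilde\Phi$ with values in $\tilde\O$. Its multiplicative coboundary is $1+\epsilon c$, with $c\in C^3(F,\O)$. Formula \eqref{crossed}, applied to $\tilde\O$ and $\tilde\Phi$, defines a possibly nonassociative product
$$\alpha\cdot\beta=\alpha\beta+\epsilon\,y(\alpha,\beta)$$
on $\tilde\O\ot kF=A[\epsilon]$, with $y|_\O=\chi$. Computing with \eqref{crossed} gives
$$\alpha\cdot(\beta\cdot\gamma)-(\alpha\cdot\beta)\cdot\gamma=\epsilon\,\iota(c)(\alpha,\beta,\gamma).$$
The left side is $\epsilon\,dy(\alpha,\beta,\gamma)$. Hence $dy=\iota(c)\in D$.

For $q=1,p,p^2,\dots$, Lemma \ref{kudo} now gives $y_q$ with $y_q|_\O=\chi^q$ and $dy_q=\iota(c_q)$. Each $c_q\in C^{2q+1}(F,\O)$ is a cocycle, as $\iota$ is injective. By Theorem \ref{FS}, $H^*(F,\O)$ is a Noetherian $H^{\rm ev}(F,k)$-module. So for some $q$ we have
$$c_q=\sum_{q'<q}z_{q'}c_{q'}+db,$$
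where $q'$ runs over powers of $p$, each $z_{q'}\in C^{2(q-q')}(F,k)$ is a cocycle, and $b\in C^{2q}(F,\O)$. Then
$$\zeta:=y_q-\sum_{q'<q}\iota(z_{q'})y_{q'}-\iota(b)$$
is a cocycle. All its terms after the first vanish on $\O$.
\end{proof}

\subsection{Proof of Theorem \ref{fg}}
(1) We prove this for $\A=\Coh^{(F,\Phi)}(G)$, where $F$ is any closed subgroup scheme of $H\times G$, acting as in \eqref{model}, and $\Phi$ is any cocycle. Put $\O=\O(G)$.

The quotient $\mathbb G/G$ is smooth and affine, and $\mathbb G\to\mathbb G/G$ is finite and flat. Let $f_1,\dots,f_n$ be regular parameters at the base point, and let $Q$ be the localization of $\O(\mathbb G)$ over that point. Then $Q$ has finite global dimension, the $f_i$ form a regular sequence in $Q$, and $Q/(f)=\O$.

Let $\tilde\O_i$ be the coordinate algebra of the fiber of $\mathbb G\to\mathbb G/G$ over the tangent vector $f_j\mapsto\delta_{ij}\epsilon$. The group $F$ acts on $\mathbb G$, and the induced action on $\mathbb G/G$ factors through $H$. By hypothesis it fixes the tangent vector, so it acts $k[\epsilon]$-linearly on $\tilde\O_i$.

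Let $\chi_i$ be the Hochschild cocycle of $\tilde\O_i$. If we lift the bar resolution of an $\O$-module to $\tilde\O_i$ by means of the chosen section, we find
$$\tilde d^2(1\ot r\ot r'\ot v)=\epsilon\chi_i(r,r')\ot v.$$
So $\chi_i$ acts on $\Ext_\O^*$ as the $i$-th cohomology operator. Proposition \ref{lift} gives classes $\zeta_i\in HH^{2q_i}(A)$ that restrict to $\chi_i^{q_i}$.

Let $\mathsf S$ be the polynomial ring $H^{\rm ev}(F,k)[\zeta_1,\dots,\zeta_n]$. It acts centrally on $D^b(\A)$. The $\zeta_i$ act as Hochschild classes, and $z\in H^{\rm ev}(F,k)$ acts on $M$ by $z\ot{\rm id}_M$, through the action of $\Rep(F)$ on $\A$.

Take $M,M'\in\A$ and a projective resolution $P_\bullet\to M$. It is also a projective resolution over $\O$. The complex $\Hom_\O(P_\bullet,M')$ consists of ordinary $F$-modules, and
$$\Hom_F(E,\Hom_\O(P_j,M'))=\Hom_A(P_j,E^*\ot M')\qquad(E\in\Rep(F)).$$
So its terms are injective, and its invariants compute $\Ext^*_A(M,M')$. This gives a first quadrant spectral sequence
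$$E_2^{a,b}=H^a(F,\Ext^b_\O(M,M'))\Longrightarrow\Ext_A^{a+b}(M,M')$$
of $H^{\rm ev}(F,k)$-modules.

Each $\zeta_i$ is represented by an $A$-linear chain map $P_\bullet\to P_\bullet[2q_i]$. It therefore acts $F$-linearly on $\Hom_\O(P_\bullet,M')$, and hence acts on the spectral sequence. On $\Ext^*_\O(M,M')$ it acts as $\chi_i^{q_i}$. So from $E_2$ on we have a spectral sequence of $\mathsf S$-modules.

By Theorem \ref{Gul}, $\Ext^*_\O(M,M')$ is finitely generated over $k[\chi_1^{q_1},\dots,\chi_n^{q_n}]$. By Theorem \ref{FS}, $E_2$ is then finitely generated over the Noetherian ring $\mathsf S$, and so is its subquotient $E_\infty$. The filtration on the abutment is finite in each degree, so lifts of generators of $E_\infty$ generate $\Ext_A^*(M,M')$.

(2) Apply (1) to $\A=\C$ with $M=\one$. The ring $\mathsf S$ acts on $\Ext^*(\one,M')$ through an algebra map $\mathsf S\to\Ext^*(\one,\one)$, and the target is a finite $\mathsf S$-module. Both finiteness conditions follow. For $\Z(G,\omega)$, take $H=G$ and let $F$ be the diagonal. \qed

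\begin{corollary}
Under the hypothesis of Theorem \ref{fg}, let $M\in\M$. The multiplicity of $P(Z,V)$ in the $j$-th term of the minimal projective resolution of $M$ is a quasi-polynomial in $j$ for large $j$.
\end{corollary}

\begin{proof}
The multiplicity is $\dim\Ext^j(M,S(Z,V))$, so the Hilbert--Serre theorem applies.
\end{proof}

\section{Removing the associator}\label{sec:untwist}

Call a functor $\Psi:\A\to\mathscr B$ between finite abelian categories \emph{good} if it is exact and its right adjoint $\Psi'$ is exact. Equivalently, $\Psi$ is exact and preserves projectives. Composites of good functors are good. For a good functor,
\begin{equation}\label{shapiro}
\Ext^*_{\mathscr B}(\Psi(M),M')\cong\Ext^*_\A(M,\Psi'(M'))
\end{equation}
as modules over $\Ext^*_\A(M,M)$. Negron and Plavnik \cite{NP} transfer finite generation along tensor functors in this way. The functor constructed below is not a tensor functor.

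\begin{lemma}\label{action}
Let $\M$ be an exact module category over $\C(G,\omega,H,\psi)$, and let $M\in\M$. There is a good functor $\Z(G,\omega)\to\M$ that sends $\one$ to $M$.
\end{lemma}

\begin{proof}
By \cite{EO}, the center of $\C$ is equivalent to $\Z(G,\omega)$, and its forgetful functor to $\C$ is surjective and hence preserves projectives. The exact functor $X\mapsto X\ot M$ preserves projectives by the definition of an exact module category. Compose the two.
\end{proof}

The cocycle will be split by the classical Severi--Brauer construction, cut down to a finite scheme.

\begin{proposition}\label{SB}
There are a finite $G$-scheme $Y$ with a fixed point $y$, with
$$\O(Y)\cong k[z_1,\dots,z_m]/(z_1^{p^{r_1}},\dots,z_m^{p^{r_m}}),$$
and a good functor $\Coh^G(Y)\to\Z(G,\omega)$ that sends the skyscraper sheaf $k_y$ to $\one$.
\end{proposition}

\begin{proof}
Let $E\to\one$ be the projective cover in $\Z(G,\omega)=\Coh^{(G,\Phi)}(G)$. It is a free sheaf on $G^\circ$. Let $\mathbb P\cong G^\circ\times\mathbb P^d$ be its bundle of rank one quotients.

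The operators $u_a$ on $E$ are semilinear, and multiplicative up to invertible functions on $G^\circ$. So $G$ acts on $\mathbb P$, and $\O_{\mathbb P}(1)$ is equivariant with cocycle $\Phi$. The surjection $E\to\one$ defines a fixed point $y\in\mathbb P$, at which $\O_{\mathbb P}(1)$ has fiber $\one$.

Let $r$ be at least the height of $G^\circ$. Let $Y$ be the fiber through $y$ of the $r$-th Frobenius morphism of $\mathbb P$. It is $G$-stable, and
$$\O(Y)\cong\O(G^\circ)[z_1,\dots,z_d]/(z_1^{p^r},\dots,z_d^{p^r}).$$
This algebra has the required form because $\O(G^\circ)$ does \cite[14.4]{W}.

The module $\mathscr L:=\O_{\mathbb P}(1)|_Y$ is free of rank one over $\O(Y)$, and hence projective over $\O(G)$. So the functor $M\mapsto\mathscr L\ot_{\O(Y)}M$ to $\Coh^{(G,\Phi)}(G)$ is exact, and so is its right adjoint $\Hom_{\O(G)}(\mathscr L,-)$. It sends $k_y$ to $\one$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{untwist}]
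For $p=0$ take $G'=1$. Otherwise let $Y$ be as in Proposition \ref{SB}. As a scheme, $Y$ is the infinitesimal group $\prod_i\alpha_{p^{r_i}}$. Its translations lie in some Frobenius kernel $\Gamma$ of the affine algebraic group scheme ${\rm Aut}(Y)$, and $\Gamma$ is finite and normal in ${\rm Aut}(Y)$.

Thus $G':=\Gamma\rtimes G$ is a finite group scheme acting on $Y$. The orbit map $G'\to Y$ of $y$ has a section, given by the translations. So $Y\cong H'\backslash G'$, where $H'$ is the stabilizer of $y$. By \eqref{model},
$$\Coh^G(Y)\cong\Coh^{H'\times G}(G')$$
is an exact module category over $\C(G',1,H',1)$.

Lemma \ref{action}, Proposition \ref{SB}, and Lemma \ref{action} again give good functors
$$\Z(G',1)\longrightarrow\Coh^G(Y)\longrightarrow\Z(G,\omega)\longrightarrow\M,\qquad\one\mapsto k_y\mapsto\one\mapsto M.$$
Their composite is the functor we want.

Now suppose that $\Z(G',1)$ has finitely generated cohomology, and take $\M=\C$, $M=\one$. By \eqref{shapiro}, each $\Ext^*_\C(\one,X)$ is a finite module over $\Ext^*_{\Z(G',1)}(\one,\one)$, which acts through an algebra map to $\Ext^*_\C(\one,\one)$. Hence $\C$ has finitely generated cohomology.
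\end{proof}

We finish with the example behind the reservation made in the introduction.

\begin{example}\label{nonformal}
Lemma 3.1 in the arXiv version of \cite{N} implies the following. If a group scheme acts on a power series ring $B$ and fixes the closed point, then $k\ot^{\rm L}_Bk$ is equivariantly quasi-isomorphic to its homology.

Let $p=2$, and let $\langle\sigma\rangle=\mathbb Z/2$ act on $B=k[[a,b,z]]$ by
$$\sigma(a)=b,\qquad\sigma(b)=a,\qquad\sigma(z)=z+ab.$$
The action preserves the weights $1,1,2$ of $a,b,z$. Let $B_j$ be the weight $j$ part of $k[a,b,z]$. The reduced bar complex of $k[a,b,z]$ computes $k\ot_B^{\rm L}k$, and its weight two summand is the multiplication map $B_1\ot B_1\to B_2$.

Both terms are free $k\langle\sigma\rangle$-modules; for $B_2$, use the basis $a^2,b^2,z,z+ab$. The kernel and the cokernel are both the trivial module $k$. As $k$ has infinite projective dimension, it cannot be a summand of a perfect complex. So $k\ot_B^{\rm L}k$ is not equivariantly formal.

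This action does occur for quotients $\mathbb G/G$. Let $\mathbb U$ be the Heisenberg group, with product
$$(a,b,z)(a',b',z')=(a+a',\,b+b',\,z+z'+ab').$$
The formulas for $\sigma$ define an automorphism of $\mathbb U$. For $\mathbb G=\mathbb U\rtimes\langle\sigma\rangle$ and $G=\mathbb U_{(1)}\rtimes\langle\sigma\rangle$, the completed local ring of $\mathbb G/G$ at the base point is $B$.
\end{example}

\end{document}
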